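\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\spL}{L^{\mathrm{sp}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Short Existence Proof for Completely Random Measures\\
and L\'evy Bases in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Collet, Leisen and
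Thorbj{\o}rnsen that every $\boxplus$-additive family of probability
laws on a $\delta$-ring is the family of marginals of a finitely
additive free random measure. The existence of free completely random
measures and of free L\'evy bases follows at once. Unrelated models are
chosen on the finite subrings, and a single application of weak$^*$
compactness turns their spectral projections into those of the required
operators. No moment or divisibility assumptions are made, and the
argument applies to any ring of sets.
\end{abstract}

\section{Introduction}

A completely random measure in the sense of J.F.C.~Kingman \cite{Ki67}
assigns random variables to sets in a countably additive way, with
disjoint sets receiving independent variables. The case of infinitely
divisible marginals, where one speaks of a \emph{L\'evy basis}, was
studied by B.S.~Rajput and J.~Rosi\'nski in \cite{RR}. In \cite{CLT}
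F.~Collet, F.~Leisen and S.~Thorbj{\o}rnsen carried both notions over to
free probability. The main result on which their theory rests,
\cite[Theorem~3.3]{CLT}, says that the marginals $\nu(E,\cdot)$ of a free
random measure may be prescribed at will, subject to the necessary
condition
\[
\nu(E\cup F,\cdot)=\nu(E,\cdot)\boxplus\nu(F,\cdot)
\qquad(E\cap F=\emptyset).
\]

Several infinitely divisible cases have constructions of their own.
Bounded free white noises were realized on the full Fock space in
\cite{GSS}. Free Poisson random measures were constructed in
\cite{BNT05}, where they were used to obtain general free L\'evy
processes, and a Fock space model for unbounded free L\'evy processes is
given in \cite{Ya}. For arbitrary marginals the only proof known to us is
that of \cite[Section~7 and Appendix~A]{CLT}. There a free product is
attached to each finite family of disjoint sets. These algebras are
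embedded into one another, the embeddings are extended to unbounded
operators by completion in the measure topology, and the extensions are
shown to respect spectral calculus and composition. Finally an inductive
limit of $W^*$-probability spaces is constructed.

In this paper we show that these embeddings can be dispensed with,
together with their extensions, the inductive limit and the measure
topology. We start, as in \cite{CLT}, from the evident models for finitely
many sets, but we establish no relation between different models. A
cluster point of their traces gives a $*$-homomorphism from their product
into a $W^*$-probability space. For each set $E$ it maps the spectral
projections of the models to a finitely additive projection valued
measure with trace $\nu(E,\cdot)$. Since the trace is faithful, this
measure is countably additive, and it defines the operator $M(E)$. The
marginals and the free independence can then be read off directly, and
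additivity is checked on a projection of trace close to~$1$.

The tools are classical. The limit algebra is the tracial ultraproduct
(see e.g.\ \cite[Chapter~XIV]{Ta}) in GNS form, and we prove the little
that we need about it. Unbounded operators affiliated with an ultrapower
are studied, under a logarithmic moment condition, in
\cite[Section~4]{DSZ}. For bounded operators with a fixed distribution,
the compatibility of ultraproducts with Borel calculus is recorded in
\cite{GKPT}, and Lemma~\ref{lem:operator} below is an unbounded variant
of that fact. The device of cutting unbounded operators down by large
projections goes back to \cite{MvN}; see also \cite{Ne} and \cite{BV}.
Our contribution is the observation that these tools suffice for the
existence theorem.

Section~\ref{sec:prelims} lists the standard facts that we use. In
Section~\ref{sec:FCRM} we recall the definitions from \cite{CLT} and
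state the theorem, and Section~\ref{sec:proof} contains the proof. No
result from \cite{CLT} is used.

\section{Preliminaries}\label{sec:prelims}

In this section we fix notation and recall four textbook facts, labelled
(P1)--(P4).

\subsection{Affiliated operators}

A \emph{$W^*$-probability space} $(\CM,\tau)$ is a von Neumann algebra
with a faithful normal tracial state. A selfadjoint operator $a$ is
\emph{affiliated} with $\CM$ if its spectral projections belong to $\CM$.
Its \emph{spectral distribution} $\spL\{a\}$ is then the probability
measure $B\mapsto\tau(1_B(a))$ on the Borel sets of $\R$.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item The selfadjoint operators affiliated with $\CM$ form a real vector
space, in which the sum of two operators is the closure of their ordinary
sum (see \cite{MvN} or \cite{Ne}).

\item For projections $p_0,\ldots,p_n$ in $\CM$ we have
$\tau(\unit-\bigwedge_jp_j)\le\sum_j\tau(\unit-p_j)$. This follows from
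Kaplansky's formula $p\vee q-q\sim p-p\wedge q$ (see
\cite[Theorem~6.1.7]{KR}).
\end{enumerate}

\subsection{Free independence and free convolution}

Selfadjoint operators $a_1,\ldots,a_n$ affiliated with $\CM$ are
\emph{freely independent} if
\begin{equation}\label{eq:free}
\tau\big(f_1(a_{i_1})f_2(a_{i_2})\cdots f_m(a_{i_m})\big)=0
\end{equation}
whenever neighbouring indices among $i_1,\ldots,i_m$ are distinct and
$f_1,\ldots,f_m$ are bounded Borel functions with $\tau(f_k(a_{i_k}))=0$
for all $k$.

\begin{enumerate}[label=(P\arabic*),leftmargin=*,start=3]
\item Any finitely many probability measures on $\R$ are the spectral
distributions of freely independent selfadjoint operators affiliated with
some $W^*$-probability space. The sum of such operators has as its
spectral distribution the free convolution $\boxplus$ of the given
measures (see \cite{BV}).

\item Disjoint subfamilies of a freely independent family generate freely
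independent von Neumann algebras (see \cite[Propositions~2.5.5
and~2.5.7]{VDN}). By (P1), applied to these algebras, the sums over the
subfamilies are therefore freely independent.
\end{enumerate}

We also note that $\mu\boxplus\mu=\mu$ only for $\mu=\delta_0$. Indeed,
the Voiculescu transform is additive under $\boxplus$ and determines the
measure (see \cite{BV}).

\section{Free Completely Random Measures}\label{sec:FCRM}

A \emph{ring} in a set $X$ is a non-empty family of subsets which is
closed under finite unions and differences. Every $\delta$-ring is a ring.

\begin{definition}[\cite{CLT}]\label{def:FCRM}
Let $\CE$ be a ring in a non-empty set $X$, and let
$M=\{M(E)\mid E\in\CE\}$ consist of selfadjoint operators affiliated with
a $W^*$-probability space. Consider the following conditions.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $M(E_1),\ldots,M(E_n)$ are freely independent for all disjoint
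$E_1,\ldots,E_n$ in $\CE$.
\item $M(E_1\cup\cdots\cup E_n)=M(E_1)+\cdots+M(E_n)$ for all disjoint
$E_1,\ldots,E_n$ in $\CE$.
\item $\spL\{M(E_n)\}\to\delta_0$ weakly whenever
$E_n\downarrow\emptyset$ in $\CE$.
\item $\spL\{M(E)\}$ is $\boxplus$-infinitely divisible for every $E$ in
$\CE$.
\end{enumerate}
One calls $M$ a \emph{finitely additive free random measure} (FAFRM) if
(a) and (b) hold, a \emph{free completely random measure} (FCRM) if
(a)--(c) hold, and a \emph{free L\'evy basis} (FLB) if (a)--(d) hold.
\end{definition}

The following is \cite[Theorem~3.3]{CLT}, where it is stated for
$\delta$-rings.

\begin{theorem}\label{thm:main}
Let $\CE$ be a ring in a non-empty set $X$, and let
$\{\nu(E,\cdot)\mid E\in\CE\}$ be Borel probability measures on $\R$ such
that
\begin{equation}\label{eq:additive}
\nu(E_1\cup\cdots\cup E_n,\cdot)
=\nu(E_1,\cdot)\boxplus\cdots\boxplus\nu(E_n,\cdot)
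\end{equation}
for all disjoint $E_1,\ldots,E_n$ in $\CE$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a FAFRM $M$ on $\CE$, affiliated with some
$W^*$-probability space $(\CM,\tau)$, such that
$\spL\{M(E)\}=\nu(E,\cdot)$ for every $E$ in $\CE$.
\item If $\nu(E_n,\cdot)\to\delta_0$ weakly whenever
$E_n\downarrow\emptyset$ in $\CE$, then $M$ is a FCRM.
\item If in addition every $\nu(E,\cdot)$ is $\boxplus$-infinitely
divisible, then $M$ is a FLB.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\II$ be the set of finite subrings of $\CE$, ordered by inclusion.
Finitely many sets generate a finite ring. Hence $\II$ is directed, and
any given $E_1,\ldots,E_n$ from $\CE$ belong to $S$ for all large $S$ in
$\II$.

\begin{lemma}\label{lem:finite}
For each $S$ in $\II$ there is a FAFRM $M_S$ on $S$, affiliated with a
$W^*$-probability space $(\CM_S,\tau_S)$, such that
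$\spL\{M_S(E)\}=\nu(E,\cdot)$ for all $E$ in $S$.
\end{lemma}

\begin{proof}
The minimal non-empty sets $A_1,\ldots,A_k$ of $S$ are disjoint, and each
set in $S$ is a union of some of them. By (P3) we may choose freely
independent $a_1,\ldots,a_k$ with $\spL\{a_j\}=\nu(A_j,\cdot)$. Put
\[
M_S(E)=\sum_{j\colon A_j\subseteq E}a_j,\qquad(E\in S).
\]
Condition (b) is clear, and (a) is (P4). The marginals are correct by
(P3) and \eqref{eq:additive}. This includes the empty set, since
$\nu(\emptyset,\cdot)\boxplus\nu(\emptyset,\cdot)=\nu(\emptyset,\cdot)$
forces $\nu(\emptyset,\cdot)=\delta_0$.
\end{proof}

We fix one such model for each $S$, and we put $M_S(E)=0$ for $E$ in
$\CE\setminus S$. Let $\CA$ be the unital $C^*$-algebra of all families
$(x_S)_{S\in\II}$ with $x_S\in\CM_S$ and $\sup_S\|x_S\|<\infty$.

\begin{lemma}\label{lem:limit}
There are a $W^*$-probability space $(\CM,\tau)$ and a unital
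$*$-homomorphism $\CA\to\CM$, written $(x_S)_{S\in\II}\mapsto[x_S]$, such
that $\tau([x_S])$ is always a cluster point of the net
$(\tau_S(x_S))_{S\in\II}$.
\end{lemma}

\begin{proof}
The tracial states on $\CA$ form a weak$^*$ compact set, so the net of
tracial states $x\mapsto\tau_S(x_S)$ has a cluster point. Let
$(\pi,\CH,\xi)$ be its GNS triple, and put
\[
[x_S]=\pi\big((x_S)_{S\in\II}\big),\qquad \CM=\pi(\CA)'',\qquad
\tau(a)=\langle a\xi,\xi\rangle\quad(a\in\CM).
\]
The normal state $\tau$ is tracial on $\pi(\CA)$, and hence on $\CM$,
because multiplication is separately weakly continuous. If
$\tau(a^*a)=0$, then $a\xi=0$, and so
$\|ab\xi\|^2=\tau(bb^*a^*a)=\langle bb^*a^*a\xi,\xi\rangle=0$ for all $b$
in $\CM$. As $\xi$ is cyclic, $a=0$. Thus $\tau$ is faithful.
\end{proof}

\begin{lemma}\label{lem:operator}
For each $E$ in $\CE$ there is a selfadjoint operator $M(E)$, affiliated
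with $\CM$, such that $\spL\{M(E)\}=\nu(E,\cdot)$ and
\begin{equation}\label{eq:calculus}
f(M(E))=\big[f(M_S(E))\big]
\end{equation}
for every bounded Borel function $f$ on $\R$.
\end{lemma}

\begin{proof}
For Borel sets $B$ in $\R$ put $P(B)=[1_B(M_S(E))]$. Then $P$ is a
finitely additive projection valued measure with $P(\R)=\unit$. Moreover
$\tau(P(B))=\nu(E,B)$, since $\tau_S(1_B(M_S(E)))$ has this value for all
large $S$. If $B_n\downarrow\emptyset$, the projections $P(B_n)$ decrease
strongly to a projection in $\CM$ of trace $\lim_n\nu(E,B_n)=0$, that is,
to $0$. So $P$ is a spectral measure, and we define
\[
M(E)=\int_{\R}t\,P(\dd t).
\]
This operator is affiliated with $\CM$ and has distribution
$\nu(E,\cdot)$. Formula \eqref{eq:calculus} holds for indicator functions
by construction, and it extends by linearity and uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
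Conditions (c) and (d) of Definition~\ref{def:FCRM} concern only the
marginals, so (ii) and (iii) follow from (i). For (i) it remains to verify
(a) and (b) for the operators of Lemma~\ref{lem:operator}. Let
$E_1,\ldots,E_n$ be disjoint sets in $\CE$.

\medskip\noindent
(a) Let $i_1,\ldots,i_m$ be indices from $\{1,\ldots,n\}$ with distinct
neighbours, and let $f_1,\ldots,f_m$ be bounded Borel functions with
$\int_{\R}f_k(t)\,\nu(E_{i_k},\dd t)=0$ for all $k$. By
Lemma~\ref{lem:finite},
\[
\tau_S\big(f_1(M_S(E_{i_1}))\cdots f_m(M_S(E_{i_m}))\big)=0
\]
for all large $S$. By \eqref{eq:calculus} and Lemma~\ref{lem:limit} it
follows that $\tau\big(f_1(M(E_{i_1}))\cdots f_m(M(E_{i_m}))\big)=0$,
which is \eqref{eq:free}.

\medskip\noindent
(b) Put $E_0=E_1\cup\cdots\cup E_n$. We must show that the selfadjoint
operator $D=M(E_0)-\sum_{j=1}^nM(E_j)$ vanishes. Fix $K>0$, and put
$\chi=1_{[-K,K]}$ and $g(t)=t\chi(t)$. If $a$ is selfadjoint and $q$ is a
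projection with $\chi(a)q=q$, then by the spectral theorem $aq$ is
everywhere defined and equals $g(a)q$. We apply this to the projections
\[
p_S=\bigwedge_{j=0}^n\chi(M_S(E_j))\qquad\text{and}\qquad p=[p_S].
\]
For $j=0,\ldots,n$ we have $\chi(M_S(E_j))p_S=p_S$, and hence
$\chi(M(E_j))p=p$ by \eqref{eq:calculus}. Using \eqref{eq:calculus} once
more, we obtain
\[
M(E_j)p=g(M(E_j))p=\big[g(M_S(E_j))p_S\big]=\big[M_S(E_j)p_S\big].
\]
Therefore $Dp=[d_S]$, where $d_S=M_S(E_0)p_S-\sum_{j=1}^nM_S(E_j)p_S$.
By Lemma~\ref{lem:finite}, $d_S=0$ for all large $S$. Thus
$\tau([d_S]^*[d_S])=0$, so that $Dp=0$, i.e.\ $p\le1_{\{0\}}(D)$. It
follows that
\[
\tau\big(1_{\R\setminus\{0\}}(D)\big)\le\tau(\unit-p)
\le\sum_{j=0}^n\nu\big(E_j,\R\setminus[-K,K]\big).
\]
Here the last inequality follows from Lemma~\ref{lem:limit}, since by
(P2) the same bound holds for $\tau_S(\unit-p_S)$ for all large $S$. The
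right hand side tends to $0$ as $K\to\infty$, and $\tau$ is faithful.
Hence $D=0$.
\end{proof}

\begin{remark}
Unlike the inductive limit in \cite{CLT}, the algebra $\CM$ above involves
the choice of a cluster point, and it is in general larger than
necessary. One may replace it by the von Neumann subalgebra generated by
the spectral projections of the operators $M(E)$, which affects none of
the conclusions of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
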